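\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}
\nc{\Pro}{\mathbb P}
\nc{\Oc}{\mathcal O}
\nc{\T}{\otimes}
\nc{\ld}{\ldots}
\nc{\ov}{\overline}
\nc{\al}{\alpha}
\nc{\slt}{\mathfrak{sl}_2}
\nc{\Slt}{\mathrm{SL}_2}
\nc{\G}{\mathrm G}
\nc{\B}{\mathrm B}
\nc{\sh}{\mathrm{sh}}
\nc{\Fl}{\mathrm{Fl}}
\nc{\low}{\operatorname{low}}
\nc{\is}{\{i_1,\ld,i_s\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\pagestyle{plain}
\title{Schubert varieties, fusion products\\ and Toeplitz minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of E.~Feigin's theorem on the bundles between the
Schubert varieties of $\slt$ fusion products. Starting from the definition
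of the fusion product, we show that its matrix coefficients are spanned by
products of minors of triangular Toeplitz matrices. This identifies each
Schubert variety with a variety of chains of lattices, and each bundle with
the map which shortens a chain.
\end{abstract}

\maketitle

\section*{Introduction}
Fix integers $2\le a_1\le\ld\le a_n$ and put $A=(a_1,\ld,a_n)$. The group
$\G=\Slt(\C[t]/t^n)$ acts on the fusion product
$M^A=\C^{a_1}*\ld*\C^{a_n}$ of irreducible $\slt$ modules (see \cite{FL}).
The Schubert variety
$$\sh_A=\ov{\G\cdot[v_A]}\subset\Pro(M^A),$$
where $v_A$ is the cyclic vector of lowest weight, was introduced in
\cite{FF3}. The type of $A$ is the ordered list $\is$ of the multiplicities
of its distinct entries, beginning with the smallest entry.

In \cite[Theorem 2.1]{F} E.~Feigin showed that the pair $(\sh_A,[v_A])$
depends only on the type, so that it may be written as
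$(\sh_{\is},[v_{\is}])$. His main theorem \cite[Theorem 3.1]{F} provides,
for each $1\le\al<s$, a $\G$-equivariant bundle
$$\sh_{\is}\to\sh_{\{i_{\al+1},\ld,i_s\}},\qquad
[v_{\is}]\mapsto[v_{\{i_{\al+1},\ld,i_s\}}],$$
whose fiber is $\sh_{\{i_1,\ld,i_\al\}}$. We prove both theorems directly
from the definition of $M^A$. The bundle comes with explicit trivializations
in the Zariski topology.

Let us recall what the earlier arguments need. The proof in \cite{F} relies
on the fermionic realization of $M^A$ from \cite{FF2}, which in turn relies
on the defining relations found in \cite{FF1}. It then uses certain
submodules $S_{i,i+1}(A)$ and the smooth case \cite{FF3} to describe the
complement of the open orbit, and finds the fibers over this complement by
induction. One can instead pass to the convolution varieties of the affine
Grassmannian, for which such bundles are standard
(see \cite[Lemma 4.1.3]{CHL}). The difficulty then lies in relating $M^A$ to
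these varieties. This is done either by \cite{FF1,FF2} again, or by the
description of fusion products as generalized Demazure modules
(see \cite{N,D}). The geometric proof of the latter in \cite{D} uses a flat
global convolution diagram and the cohomology of line bundles on
Bott--Samelson varieties.

We replace this step by two lemmas on determinants. Let $D_m$ be the span of
all minors of the generic $m\times m$ lower triangular Toeplitz matrix, and
let $n_k=\#\{i:\ a_i>k\}$. We show that
\begin{equation}
\label{key}
\Bigl\{\xi\Bigl(\exp\Bigl(\sum_{j=0}^{n-1}x_j\,e\T t^j\Bigr)v_A\Bigr):\
\xi\in(M^A)^*\Bigr\}=D_{n_1}D_{n_2}\cdots D_{n_{a_n-1}}.
\end{equation}
The inclusion $\supset$ is obtained by taking lowest terms of determinants.
Equality follows from a dimension count, which consists in setting $x_0=0$.
Since the minors are the Pl\"ucker coordinates of lattices in $\C[[t]]^2$,
the rest is linear algebra. We use no presentation of $M^A$, no
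representations of affine Lie algebras, no cohomology and no description of
the boundary of the orbit.

Several ideas below are taken from earlier work. Formula $(\ref{key})$ is a
dual, finite-dimensional form of \cite[Theorem 2.1]{FF2}, and our
contribution is its short proof. The recursion on $A$ in the dimension count
is the one used in \cite{FL,FF1,FF2}. The multiplication of dual fusion
products appears in \cite{FF3}. For $A=(2,\ld,2)$ the realization of $M^A$ in
an exterior power is in \cite[Lemma 4.1]{F}, and a closely related
determinantal description of the dual space is in \cite{AP}. The model by
chains of lattices is that of \cite{FF3} and \cite[Proposition 4.1]{F}, and
our trivialization is the usual one for convolution varieties, written with
matrices. None of these results is assumed in our proofs.

The sections are arranged as follows.

Section $1$ recalls the definition of $M^A$ and shows that an orbit closure
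is determined by matrix coefficients (lemma $(\ref{orbit})$).

Section $2$ proves formula $(\ref{key})$ (corollary $(\ref{coef})$).

Section $3$ identifies $\sh_A$ with a variety of chains of lattices
(proposition $(\ref{model})$).

Section $4$ deduces the two theorems (theorems $(\ref{type})$ and
$(\ref{main})$).

\section{Preliminaries}
All varieties are complex and reduced. Let $e,h,f$ be the standard basis of
$\slt$, and write $e_j=e\T t^j$. Choose distinct numbers $z_1,\ld,z_n$. The
current algebra $\slt\T\C[t]$ acts on
$$T=\C^{a_1}\T\ld\T\C^{a_n}$$
through evaluation at $z_i$ on the $i$-th factor. Let
$\bar v=v_1\T\ld\T v_n$ be the product of the lowest weight vectors. The
fusion product is
$$M^A=\bigoplus_{d\ge0}F_d/F_{d-1},\qquad
F_d=\mathrm{span}\{e_{j_1}\cdots e_{j_k}\bar v:\ k\ge0,\
j_1+\ld+j_k\le d\},$$
where $F_{-1}=0$, and $v_A$ is the vector $\bar v\in F_0$. (By the PBW
theorem, allowing also the currents of $h$ and $f$ gives the same
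filtration.) Clearly $\dim M^A\le a_1\cdots a_n$. On $T$ one may reduce
currents modulo $\prod_i(t-z_i)$. Hence $e_0,\ld,e_{n-1}$ suffice in the
definition of $F_d$, and $\slt\T t^n\C[t]$ acts on $M^A$ by zero. This gives
the action of $\G$ on $M^A$.

For $x=x(t)=x_0+x_1t+\ld+x_{n-1}t^{n-1}$ put
$$E(x)=\exp\Bigl(\sum_{j=0}^{n-1}x_je_j\Bigr)=
\begin{pmatrix}1&x\\0&1\end{pmatrix}.$$
We regard $E(x)$ both as an element of $\G$ and as an operator on $T$. The
subgroup $\B\subset\G$ of lower triangular matrices fixes $[v_A]$. The
products $E(x)b$ with $b\in\B$ are the matrices whose lower right entry is
invertible, so they are dense in the connected group $\G$.

For a vector $w$ of a finite-dimensional $\G$-module $V$ define the space of
matrix coefficients
$$R(w)=\{\xi(E(x)w):\ \xi\in V^*\}\subset\C[x_0,\ld,x_{n-1}].$$
The product of spaces of polynomials will mean the span of the products of
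their elements. Thus $R(w\T w')=R(w)R(w')$.

\begin{lem}
\label{orbit}
Let $w,w'$ be nonzero vectors of two finite-dimensional $\G$-modules. Suppose
that $\B$ fixes $[w]$ and $[w']$, and that $R(w)=R(w')$. Then there is a
$\G$-equivariant isomorphism $\ov{\G\cdot[w]}\to\ov{\G\cdot[w']}$ taking
$[w]$ to $[w']$.
\end{lem}
\begin{proof}
Choose a basis $p_1,\ld,p_N$ of $R(w)$ and write
$$E(x)w=\sum_j p_j(x)w_j,\qquad E(x)w'=\sum_j p_j(x)w'_j.$$
Every linear combination of the $p_j$ is a matrix coefficient, so the $w_j$
are linearly independent, and so are the $w'_j$. The isomorphism
$w_j\mapsto w'_j$ of their spans takes $E(x)w$ to $E(x)w'$. The points
$E(x)[w]$ are dense in $\ov{\G\cdot[w]}$, and likewise for $w'$, so we get an
isomorphism $\phi$ of the orbit closures. The equality $\phi(g[w])=g[w']$
holds for $g=E(x)b$, and therefore for all $g\in\G$. Hence $\phi$ is
equivariant on the orbit and on its closure.
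\end{proof}

\section{Fusion products and Toeplitz minors}
Put $x_j=0$ for $j<0$ and consider the matrix
$$X_m=(x_{r-c})_{0\le r,c<m}=
\begin{pmatrix}
x_0&0&\cdots&0\\
x_1&x_0&\cdots&0\\
\vdots&\vdots&\ddots&\vdots\\
x_{m-1}&x_{m-2}&\cdots&x_0
\end{pmatrix}.$$
Let $D_m$ be the span of its minors of all sizes, including the empty minor
$1$. In particular $D_0=\C$. For any finite sequence $A$ of positive
integers, in any order, define
$$n_k=\#\{i:\ a_i>k\},\qquad D_A=\prod_{k\ge1}D_{n_k}.$$

\begin{lem}
\label{dimension}
$\dim D_A\ge a_1\cdots a_n$.
\end{lem}
\begin{proof}
Let $\sigma$ be the algebra homomorphism $x_j\mapsto x_{j-1}$, so that
$\sigma(x_0)=0$. For $m\ge1$ we have
\begin{equation}
\label{two}
\sigma(D_m)\supset D_{m-1},\qquad D_m\supset x_0D_{m-1}.
\end{equation}
The first inclusion holds because $\sigma(X_m)$ without its first row and
last column is $X_{m-1}$. The second holds because $X_m$ is block triangular
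with diagonal blocks $x_0$ and $X_{m-1}$.

We use induction on $\sum a_i$. If no entry of $A$ exceeds $1$, then
$D_A=\C$. Otherwise we may assume that $a_n>1$ is a largest entry. Put
$$A'=(a_1,\ld,a_{n-1}),\qquad A''=(a_1,\ld,a_{n-1},a_n-1).$$
Passing from $A$ to $A'$ lowers every nonzero $n_k$ by one. Passing from $A$
to $A''$ lowers $n_{a_n-1}$ by one and keeps the others. So $(\ref{two})$
gives
$$\sigma(D_A)\supset D_{A'},\qquad D_A\cap\ker\sigma\supset x_0D_{A''}.$$
Therefore $\dim D_A\ge\dim D_{A'}+\dim D_{A''}\ge a_1\cdots a_n$.
\end{proof}

We now return to the sequence $A$ fixed in the introduction.

\begin{lem}
\label{inclusion}
$D_A\subset R(v_A)$.
\end{lem}
\begin{proof}
Give $x_j$ degree $j$, and let $\low(p)$ be the homogeneous component of
lowest degree of a nonzero polynomial $p$. Then $\low(pq)=\low(p)\low(q)$.
Put
$$P=\mathrm{span}\{x(z_1)^{l_1}\cdots x(z_n)^{l_n}:\ 0\le l_i<a_i\}.$$
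We first check that
\begin{equation}
\label{low}
\low(p)\in R(v_A)\quad\text{for every nonzero } p\in P.
\end{equation}
Since $E(x)\bar v=\bigotimes_i\exp(x(z_i)e)v_i$, we have
$p=\xi(E(x)\bar v)$ for some $\xi\in T^*$. The coefficient of
$x_{j_1}\cdots x_{j_k}$ in $p$ is $\xi(e_{j_1}\cdots e_{j_k}\bar v)$ divided
by a product of factorials. So if $\low(p)$ has degree $d$, then $\xi$
vanishes on $F_{d-1}$ and induces a functional on $F_d/F_{d-1}$. Extend it by
zero to the other graded components of $M^A$. Its value on $E(x)v_A$ is
$\low(p)$, which proves $(\ref{low})$.

Next, take $S\subset\{1,\ld,n\}$ with $m$ elements. Let $Y_S$ be the matrix of
multiplication by $x(t)$ on $\C[t]/\prod_{i\in S}(t-z_i)$ in the basis
$1,t,\ld,t^{m-1}$. It has two properties.

(a) {\it Every minor of $Y_S$ is a linear combination of the products
$\prod_{i\in S'}x(z_i)$, $S'\subset S$.} Indeed, a Vandermonde matrix, which
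does not depend on $x$, conjugates $Y_S$ to the diagonal matrix with entries
$x(z_i)$, $i\in S$. Now apply the Cauchy--Binet formula.

(b) {\it Every nonzero minor of $X_m$ is the lowest component of the
corresponding minor of $Y_S$.} Indeed, in $t^cx(t)$ only the terms
$x_jt^{j+c}$ with $j\ge m-c$ have to be reduced. As $m-c>r-c$, the entry of
$Y_S$ in row $r$ and column $c$ is $x_{r-c}$ plus terms of degree greater
than $r-c$. The minor of $X_m$ with rows $I$ and columns $J$ is homogeneous of
degree $\sum_{r\in I}r-\sum_{c\in J}c$, and the same minor of $Y_S$ therefore
differs from it only in greater degrees.

Finally, let $S_k=\{i:\ a_i>k\}$ for $1\le k<a_n$. The space $D_A$ is spanned
by the products $\prod_k\Delta_k$, where $\Delta_k$ is a nonzero minor of
$X_{n_k}$. Let $p$ be the product of the corresponding minors of the matrices
$Y_{S_k}$. An index $i$ lies in exactly $a_i-1$ of the sets $S_k$, so $p\in P$
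by (a). By (b) and $(\ref{low})$ we get
$\prod_k\Delta_k=\low(p)\in R(v_A)$.
\end{proof}

\begin{cor}
\label{coef}
$R(v_A)=D_A$.
\end{cor}
\begin{proof}
Combine the two lemmas with $\dim R(v_A)\le\dim M^A\le a_1\cdots a_n$.
\end{proof}

\section{Schubert varieties as varieties of chains of lattices}
Let $\Oc=\C[[t]]$ and let $W=\Oc^2$ have the standard basis $u,v$, so that
$E(x)v=v+xu$. A lattice of colength $m$ is an $\Oc$-submodule $L\subset W$
with $\dim W/L=m$. It is free of rank two and contains $t^mW$. For a
$2\times2$ matrix $g$ over $\Oc$, the dimension of $W/gW$ is the order of
$\det g$ at $t=0$.

For $0<m_1<\ld<m_s$ define
$$\Fl(m_1,\ld,m_s)=\{L_1\supset\ld\supset L_s:\
L_j\text{ is a lattice of colength }m_j\}.$$
We regard $L_j$ as a $t$-stable subspace of $W/t^NW$ with $N\ge m_j$. This
makes $\Fl(m_1,\ld,m_s)$ a closed subvariety of a product of Grassmannians.
The choice of $N$ in each factor does not matter, since increasing $N$ gives
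a closed embedding of Grassmannians. For example, $\Fl(1)=\Pro^1$.

\begin{lem}
\label{bundle}
Let $1\le q<s$ and $m=m_q$. The map
$$\pi:\Fl(m_1,\ld,m_s)\to\Fl(m_1,\ld,m_q),$$
which forgets $L_{q+1},\ld,L_s$, is a Zariski locally trivial bundle with
fiber $Z=\Fl(m_{q+1}-m,\ld,m_s-m)$.
\end{lem}
\begin{proof}
Fix a point of the base and let $L^\circ$ be its last lattice. Choose an
$\Oc$-basis $w_1,w_2$ of $L^\circ$ and an $m$-dimensional subspace $K$ with
$W=L^\circ\oplus K$. On the open subset of the base where $W=L_q\oplus K$,
let $g$ be the matrix whose columns are the projections of $w_1,w_2$ to $L_q$
along $K$. The coefficients of the entries of $g$ are regular functions on
this subset. Since $gW\subset L_q$, the series $\det g$ is divisible by $t^m$,
and $gW=L_q$ exactly when its coefficient at $t^m$ is nonzero. This is the
case at the chosen point. Hence $g:W\to L_q$ is an isomorphism of
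$\Oc$-modules on an open neighborhood $U$ of that point, and we obtain a
bijection
$$U\times Z\to\pi^{-1}(U),\quad
\bigl((L_1,\ld,L_q),(L'_{q+1},\ld,L'_s)\bigr)\mapsto
(L_1,\ld,L_q,gL'_{q+1},\ld,gL'_s).$$

To see that it is an isomorphism, work modulo $t^{m_s}W$, which is contained
in all the lattices involved. There $L_j=gL'_j$ is the image of
$g:L'_j\to W$, and $L'_j$ is the kernel of $g:W\to W/L_j$. These are maps of
vector bundles of constant rank on $U\times Z$ and on $\pi^{-1}(U)$
respectively. So the image and the kernel are subbundles, and both the
bijection and its inverse are morphisms.
\end{proof}

Put $L^{(m)}=\Oc v+t^mW$. We call $(L^{(m_1)},\ld,L^{(m_s)})$ the standard
chain. If $m_s=n$, then $\G$ acts on $\Fl(m_1,\ld,m_s)$, and $\B$ fixes the
standard chain.

\begin{lem}
\label{dense}
Let $m_s=n$. The $\G$-orbit of the standard chain is dense in
$\Fl(m_1,\ld,m_s)$.
\end{lem}
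\begin{proof}
By lemma $(\ref{bundle})$, the variety $\Fl(1,2,\ld,n)$ is a tower of
$\Pro^1$-bundles, so it is irreducible. It maps onto $\Fl(m_1,\ld,m_s)$,
because every chain refines to a composition series of $W/L_s$. Thus
$\Fl(m_1,\ld,m_s)$ is irreducible too.

The condition $L_s+\Oc u=W$ is open and holds for the standard chain. If a
chain satisfies it, then $v+xu\in L_s$ for some polynomial $x$ of degree less
than $n$. Consequently
$$L_j\supset\Oc(v+xu)+t^{m_j}W=E(x)L^{(m_j)}$$
for all $j$. Both sides have colength $m_j$, so they are equal. Hence the
orbit contains a nonempty open set.
\end{proof}

\begin{prop}
\label{model}
Let $A$ be of type $\is$, and put
\begin{equation}
\label{mj}
m_j=i_s+i_{s-1}+\ld+i_{s-j+1},\qquad j=1,\ld,s.
\end{equation}
There is a $\G$-equivariant isomorphism $\sh_A\simeq\Fl(m_1,\ld,m_s)$ taking
$[v_A]$ to the standard chain.
\end{prop}
\begin{proof}
Since $a_1\ge2$, the values taken by $n_k$ for $1\le k<a_n$ are exactly
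$m_1,\ld,m_s$. Given a chain, take for each such $k$ its lattice of colength
$n_k$, viewed as an $n_k$-dimensional subspace of $W/t^{n_k}W$. Every lattice
of the chain is taken at least once. So the Pl\"ucker and Segre maps give a
$\G$-equivariant closed embedding
$$\Fl(m_1,\ld,m_s)\hookrightarrow
\Pro\Bigl(\bigotimes_{k=1}^{a_n-1}\bigwedge\nolimits^{n_k}(W/t^{n_k}W)\Bigr).$$
The standard chain goes to the $\B$-fixed point $[\omega]$, where
$$\omega=\bigotimes_k\omega_{n_k},\qquad
\omega_m=v\wedge tv\wedge\ld\wedge t^{m-1}v.$$
By lemma $(\ref{dense})$ the image of the embedding is
$\ov{\G\cdot[\omega]}$.

In $W/t^mW$ we have $E(x)t^cv=t^cv+\sum_{r<m}x_{r-c}t^ru$. Thus the
coordinates of $E(x)\omega_m$ are the maximal minors of the $2m\times m$
matrix $\binom{\mathrm{Id}}{X_m}$. Up to sign, these are all the minors of
$X_m$. Hence $R(\omega_m)=D_m$, and corollary $(\ref{coef})$ gives
$R(\omega)=D_A=R(v_A)$. It remains to apply lemma $(\ref{orbit})$.
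\end{proof}

\section{The bundle $\sh_{\is}\to\sh_{\{i_{\al+1},\ld,i_s\}}$}
The numbers $(\ref{mj})$ depend only on the type. So proposition
$(\ref{model})$ contains the first theorem, which justifies the notation
$\sh_{\is}$ and $[v_{\is}]$.

\begin{theorem}
\label{type}
If two nondecreasing sequences $A,A'$ of integers greater than $1$ have the
same type, then there is a $\G$-equivariant isomorphism
$\sh_A\simeq\sh_{A'}$ taking $[v_A]$ to $[v_{A'}]$. \qed
\end{theorem}

We can now prove the main theorem.

\begin{theorem}
\label{main}
Let $\is$ be a type with $i_1+\ld+i_s=n$, and let $1\le\al<s$. There is a
$\G$-equivariant, Zariski locally trivial bundle
$$\sh_{\is}\to\sh_{\{i_{\al+1},\ld,i_s\}}$$
with fiber $\sh_{\{i_1,\ld,i_\al\}}$, which takes $[v_{\is}]$ to
$[v_{\{i_{\al+1},\ld,i_s\}}]$. Here $\G$ acts on the base through reduction
modulo $t^{i_{\al+1}+\ld+i_s}$.
\end{theorem}
\begin{proof}
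Define $m_j$ by $(\ref{mj})$ and put $q=s-\al$. Then
$m_q=i_{\al+1}+\ld+i_s$, and $m_{q+j}-m_q=i_\al+\ld+i_{\al-j+1}$ for
$1\le j\le\al$. Proposition $(\ref{model})$, applied to the three types, gives
\begin{align*}
\sh_{\is}&\simeq\Fl(m_1,\ld,m_s),\\
\sh_{\{i_{\al+1},\ld,i_s\}}&\simeq\Fl(m_1,\ld,m_q),\\
\sh_{\{i_1,\ld,i_\al\}}&\simeq\Fl(m_{q+1}-m_q,\ld,m_s-m_q).
\end{align*}
The required bundle is the map $\pi$ of lemma $(\ref{bundle})$. Since it only
forgets lattices, it commutes with $\G$ and takes the standard chain to the
standard chain.
\end{proof}

\noindent{\bf Example.} For $A=(2,3)$ we have $n_1=2$, $n_2=1$ and
$$R(v_A)=D_2D_1=\langle1,x_0,x_0^2,x_1\rangle\cdot\langle1,x_0\rangle=
\langle1,x_0,x_0^2,x_0^3,x_1,x_0x_1\rangle.$$
So $\sh_{\{1,1\}}$ is a rational normal scroll in $\Pro^5$. The factor $D_1$
defines its ruling $\sh_{\{1,1\}}\to\sh_{\{1\}}=\Pro^1$.

\end{document}
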